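# Exact Memory Equation and Anomalous Tail for Avalanches in the Bak-Sneppen Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The propagator for the activity in the Bak-Sneppen model obeys an exact linear equation with memory in every dimension. We prove that the fraction of the critical activity found beyond a distance $r$ before time $t$ lies between $ce^{-CN}$ and $Ce^{-cN}$, where $N$ is fixed by the root-mean-square displacement $R$ through $NR(t/N)\approx r$. No scaling hypothesis is used. Whenever $R(t)$ grows as $t^{1/D}$, this is the tail $\exp[-C(r^D/t)^{1/(D-1)}]$ that Paczuski and Boettcher inferred from a phenomenological equation and tested numerically.

PACS number(s): 05.65.+b, 05.40.-a, 87.10.+e

A slowly driven system can move through long sequences of local rearrangements, each triggered by its predecessors. In self-organized criticality [1] these avalanches have no characteristic size. The Bak-Sneppen model [2] is the standard example with extremal dynamics, where the next event always occurs at the weakest site [3]. Its activity keeps returning to sites already visited, so that the motion depends on its whole history. A basic question is how this memory limits the speed at which an avalanche spreads.

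Let $X_t$ be the position of the activity after $t$ updates of a critical avalanche started at the origin, and let $T$ be its duration. We write $G(x,t)=P(T>t,X_t=x)$ and $S(t)=P(T>t)$, so that $G/S$ is the propagator conditioned on survival. Paczuski and Boettcher [4] proposed that it obeys a diffusion equation with a power-law memory term. They deduced a tail $\exp[-C(r^D/t)^{1/(D-1)}]$, where $D$ is the avalanche dimension. For the Bak-Sneppen model their evidence was numerical. Their analytical calculation concerns a solvable multi-trait variant [5]. Even there it treats only an envelope function $F$, the probability that an avalanche has a given duration and covers a given site.

Our results hold for the Bak-Sneppen model itself, on $\mathbb Z^d$ for every $d\ge1$. First, for all $x$ and $t$,

$$
t\,G(x,t)=\sum_{t'=1}^{t}\sum_{x'}t'K(x',t')\,G(x-x',t-t'),\qquad K=\int_0^{u_c}F_u\,du, \tag{1}
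$$

where $F_u$ is the envelope function at threshold $u$ and $u_c$ is the critical threshold.

Second, and this is the main result, the tail of $G$ is fixed by its second moment. For real $t>0$ let

$$
\Pi(r,t)=\frac{\sum_{t'<t}\sum_{|x|\ge r}G(x,t')}{\sum_{t'<t}S(t')},\qquad
R(t)^2=\frac{\sum_{t'<t}\sum_x|x|^2G(x,t')}{\sum_{t'<t}S(t')}. \tag{2}
$$

Thus $\Pi$ is the fraction of the activity before time $t$ that occurs at distance $r$ or more. Let $N=N(r,t)$ be the smallest integer $n\ge1$ with $nR(t/n)\ge r$. It counts the stages into which the journey must be cut if each is to cover a typical distance in its share of the time. We prove that

$$
c\,e^{-CN}\le\Pi(r,t)\le C\,e^{-cN}\qquad(t\ge t_0,\ 0\le r\le c_0t). \tag{3}
$$

Here and below, $t_0$, $c$, $C$ and their indexed versions are positive constants depending only on $d$. Unindexed constants may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. In the same range, the conditional tail at a fixed integer time, $\Gamma(r,t)=P(|X_t|\ge r\mid T>t)$, satisfies

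$$
c\,t^{-1}e^{-CN}\le\Gamma(r,t)\le C\,t^{d+1}e^{-cN}. \tag{4}
$$

These bounds do not assume that any critical exponent exists. If the avalanche dimension does exist, in the sense that $R(t)\asymp t^{1/D}$ for $t\ge2$, then $D>1$ and the powers of $t$ can be removed:

$$
\Gamma(r,t)\ge c\,e^{-C(r^D/t)^{1/(D-1)}},\qquad
\frac1t\sum_{t\le t'<2t}\Gamma(r,t')\le C\,e^{-c(r^D/t)^{1/(D-1)}}. \tag{5}
$$

This is the tail predicted in Ref. [4], uniformly from the scaling region $r^D\sim t$ out to ballistic distances.

The starting point is the avalanche hierarchy [3], from which Maslov obtained an exact equation for the distribution of durations [6]. Equation (1) extends his equation to space and time together. Meester and Znamenski developed the rigorous theory of the hierarchy [7]. Hénard recently proved that the transition is sharp in all dimensions [8], and bounded the critical size distribution in the one-sided chain [9]. To our knowledge, no earlier work establishes the space-time tail for the Bak-Sneppen model in any dimension.

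In the model each site carries a number, and an update redraws the numbers at one site and its $2d$ neighbors. Only their ordering matters, so we draw them from the density $e^{-u}$. A $u$ avalanche starts with an update at $X_0=0$, all numbers being initially above $u$. After $t$ updates, $X_t$ is the site with the smallest number, and it is updated next. The duration $T\ge1$ is the number of updates until all numbers exceed $u$ again. The set $A$ of redrawn sites is connected, and $2d+1\le|A|\le(2d+1)T$. We put $F_u(x,t)=P(T=t,x\in A)$ and $\chi(u)=\langle|A|\rangle$. The functions $G_u$ and $S_u$ are defined as above, and their subscript is omitted at $u=u_c$.

We use three known facts. The first is the hierarchy [6-8]. When an avalanche ends, the numbers on $A$ exceed $u$ by independent exponential amounts. As $u$ is raised, each $y\in A$ therefore launches, at unit rate, an independent $u$ avalanche $(A',T')$ translated to $y$. Hence

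$$
\partial_u\langle f(A,T)\rangle=\Big\langle\sum_{y\in A}\big[f(A\cup(y+A'),T+T')-f(A,T)\big]\Big\rangle. \tag{6}
$$

The second fact [8] is that a single threshold $u_c\in(0,\infty)$ marks the divergence of $\langle T\rangle$, the divergence of $\chi$, and the onset of infinite avalanches. For $u<u_c$, $|A|$ has an exponential moment and $\chi\le10/(u_c-u)$.

The third [8] concerns the count $V=\sum_{y\in A}|(y+A')\setminus A|$ of new sites. For finite sets with $0\in A'$ and $|A'|\ge|A|\ge3$, one has $V\ge|A||A'|/5$. Exchanging the two avalanches then gives, for any bounded weight $\omega(A,T)\ge0$,

$$
\langle V\omega\omega'\rangle\ge\tfrac1{10}\langle|A|\omega\rangle^2. \tag{7}
$$

Below $u_c$, Eq. (6) applies to every $f$ bounded by a power of $|A|$. If $f$ vanishes for $T>t$, it is a finite system of differential equations valid at any $u$. Our upper bounds on exponential moments hold with this cutoff, which is then removed by monotone convergence.

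To derive Eq. (1), consider a $u$ avalanche alive at time $t\ge1$. Let $v\le u$ be the largest of the minimal numbers at times $1,\dots,t$. It occurs when a $v$ avalanche ends, at a site covered by that avalanche. The rest of the history up to time $t$ belongs to an independent $v$ avalanche that is still alive. With $*$ denoting space-time convolution,

$$
G_u=\delta_{x,0}\delta_{t,0}+\int_0^uF_v*G_v\,dv. \tag{8}
$$

Convolution is commutative, so $G_u=\sum_{j\ge0}K_u^{*j}/j!$ with $K_u=\int_0^uF_v\,dv$. The sum is finite at each $(x,t)$. Multiplication by $t$ obeys the product rule for convolutions, and Eq. (1) follows. For the transforms $\hat f(\theta,s)=\sum_{x,t}e^{\theta x_1-st}f(x,t)$,

$$
\hat G_u(\theta,s)=\exp\int_0^u\hat F_v(\theta,s)\,dv. \tag{9}
$$

At $\theta=0$ this is Maslov's equation.

Ignoring overlaps in Eq. (6) gives $\partial_u\hat F_u\le\hat F_u^2$ for $s\ge0$, an analog of a standard bound in percolation [10]. Thus

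$$
\hat F_v\le\frac{\hat F_u}{1-(v-u)\hat F_u}\qquad(v\ge u), \tag{10}
$$

as long as the denominator is positive. In particular $\chi\ge1/(u_c-u)$, since otherwise $\langle T\rangle=\hat G_v(0,0)$ would be finite above $u_c$. The variable $\zeta=\int_0^u\chi\,dv$ therefore runs over $[0,\infty)$, and we use it to label subcritical thresholds.

The main obstacle to a tail estimate is that rare, very extended avalanches might control the exponential moments while typical ones control $R$. We first exclude this by showing that subcritical avalanches have a single length scale. Let $\mu(x)=P(x\in A)/\chi$, a probability distribution with the symmetry of the lattice. Write $\mu(f)=\sum_x\mu(x)f(x)$ and $\mu_z(x)=\mu(x-z)$. Equation (6) gives

$$
\partial_\zeta\mu=\sum_z\mu(z)\nu_z-a\mu,\qquad \max(\mu_z-\mu,0)\le\nu_z\le\mu_z, \tag{11}
$$

where $\nu_z(x)=P(x-z\in A,\,x\notin A)/\chi$ and $a=\partial_\zeta\ln\chi=\langle V\rangle/\chi^2$. By Eq. (7), $1/10\le a\le1$. In $d=1$ the sets are intervals, so $V\le\sum_{z\in A'}|z|\le|A||A'|/2$ when $|A'|\le|A|$. Hence $a\le3/4$ in that case.

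Let $\phi(x)=1-e^{-|x|^2}$ and $Y(L)=\mu(\phi(\cdot/L))$. We claim that there is a constant $Y_0$ such that, for every $L$,

$$
\partial_\zeta Y\ge Y^2/40\qquad\text{whenever }Y\le Y_0. \tag{12}
$$

To prove this, measure lengths in units of $L$. The function $\phi(x)$ is the average of $1-\cos(k\cdot x)$ over a Gaussian vector $k$, and $1-\cos(k\cdot x)\le2(2+|k|^2)\phi(x)$. The product formula for cosines then gives, with some $C_1\ge1$,

$$
\tfrac12[\phi(z+w)+\phi(z-w)]\ge\phi(z)+\phi(w)-C_1\phi(z)\phi(w). \tag{13}
$$

We take $Y_0=1/(5000C_1)$. In $d=1$, Eqs. (11) and (13) give $\partial_\zeta Y\ge(1-a)Y-C_1Y^2$, which suffices.

For $d\ge2$ we write $\partial_\zeta Y=\sum_z\mu(z)\,\nu_z(\phi-Y)$. Let $B$ be the ball on which $\phi\le Y$, and let $\rho$ be its radius. Put

$$
q=\mu(B^c),\qquad b=\mu(\phi1_B),\qquad Q=\mu(\min(\phi,Y))=b+qY.
$$

Then $Q\ge Y^2$, because $\min(\phi,Y)\ge Y\phi$. Since $0\le\mu_z-\nu_z\le\mu$, Eq. (13) gives for every $z$

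$$
\nu_z(\phi-Y)\ge\mu_z(\phi)-Y-\mu\big((\phi-Y)_+\big)\ge(1-C_1Y)\phi(z)-Y+Q. \tag{14}
$$

Summing yields $\partial_\zeta Y\ge Q-C_1Y^2$, which proves Eq. (12) if $q>1/200$.

If $q\le1/200$, we improve Eq. (14) for $|z|>5\rho$. Use $\nu_z\ge\mu_z-\mu$ on the half-space $x\cdot z>\frac45|z|^2$, and $\nu_z\ge0$ elsewhere. Since $\phi(w+z)\ge\phi(w)$ for $w$ in that half-space,

$$
\nu_z(\phi)\ge\sum_{-\frac15|z|^2<w\cdot z\le\frac45|z|^2}\mu(w)\,\phi(w+z).
$$

This slab contains $B$, which contributes at least $(1-q-C_1b)\phi(z)$ by Eq. (13). Next consider points with $\rho<|w|\le|z|$, of total mass $m(z)$. The mean of $(w\cdot z)^2$ over the images of $w$ under the lattice point group is $|w|^2|z|^2/d\le|z|^4/2$. By Markov's inequality and the symmetry $w\to-w$, a fraction at least $7/64$ of the images have $0\le w\cdot z\le\frac45|z|^2$. For these, $\phi(w+z)\ge\phi(z)$. As $\nu_z$ has mass at most one,

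$$
\nu_z(\phi-Y)\ge\big[1-q-C_1b+m(z)/10\big]\phi(z)-Y. \tag{15}
$$

For $|z|\le5\rho$ we have $\phi(z)\le25Y$. These points therefore carry at most $b+25qY$ of $Y$, while their mass is at least $1-q$. Exchanging $z$ and $w$ also shows that

$$
\sum_{|z|>5\rho}\mu(z)\phi(z)m(z)\ge\tfrac12q(Y-b)-25q^2Y.
$$

Summing Eq. (14) over $|z|\le5\rho$ and Eq. (15) over the rest gives

$$
\begin{aligned}
\partial_\zeta Y&\ge(1-q)Q-C_1Y(b+25qY)-(q+C_1b)Y+\tfrac1{20}q(Y-b)-\tfrac52q^2Y\\
&=b\big[1-\tfrac{21}{20}q-2C_1Y\big]+qY\big[\tfrac1{20}-\tfrac72q-25C_1Y\big]\ge Q/40.
\end{aligned}
$$

This proves Eq. (12).

Define the typical length $\ell(\zeta)$ by $Y(\ell)=Y_0$. It exists because $Y(L)$ decreases continuously from $1-1/\chi\ge2/3$ to zero. By Eq. (12), $\ell$ is nondecreasing, and

$$
Y(L)\ge\eta\ \text{ at }\zeta\quad\Longrightarrow\quad\ell(\zeta+40/\eta)\ge L. \tag{16}
$$

Since $Y(2L)\ge Y(L)/4$, the length $\ell$ at least doubles in each interval of length $Z_0=160/Y_0$.

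The far tail defines a second length. Let $\Delta(\theta)=\mu(\cosh\theta x_1)-1$, and let $\xi(\zeta)$ be the smallest $L$ with $\Delta(1/L)\le1$. The bound $\nu_z\le\mu_z$ gives $\partial_\zeta\Delta\le2\Delta+\Delta^2$. So if $\Delta\le e^{-3Z}$ at $\zeta$, then $\Delta\le1$ up to $\zeta+Z$. Also $\Delta(\theta/k)\le\Delta(\theta)/k^2$ for $k\ge1$. It follows that $\xi$ is finite and grows by at most a factor $e^{3Z/2}$ in an interval of length $Z$.

The growth is slower when $\xi$ is due to rare events. The Cauchy-Schwarz inequality and the elementary bound $(\cosh\frac v2-1)^2\le(1-e^{-v^2})(\cosh v-1)$ give

$$
\Delta\big(1/(2\xi)\big)\le\sqrt{Y(\xi)}.
$$

Take $\eta=e^{-6Z_0}$ and $Z_1=40/\eta$, and consider the ratio $\xi(\zeta)/\ell(\zeta+Z_1)$. If it exceeds one, then $Y(\xi)<\eta$ by Eq. (16), so $\xi(\zeta+Z_0)\le2\xi(\zeta)$. The denominator at least doubles over the same step, and the ratio does not increase. Within any step it grows by at most $e^{3Z_0/2}$. The ratio is therefore bounded, and the growth bound on $\xi$ gives $\xi\le C\ell$ at equal thresholds.

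The two lengths are now comparable, since $Y_0\ell^2\le\mu(|x|^2)\le2d\xi^2$. Equation (11) and $a\ge1/10$ give $\partial_\zeta\ln\mu(|x|^2)\le1.9$. Finally, $Y(\ell)=Y_0$ forces a mass at least $Y_0/2$ onto $|x|^2\ge Y_0\ell^2/2$. In summary,

$$
c\,e^{cZ}\le\frac{\ell(\zeta+Z)}{\ell(\zeta)}\le Ce^{0.95Z}\qquad(Z\ge0), \tag{17}
$$

$$
\Delta(\theta)\le C\theta^2\ell^2\ \text{ for }|\theta|\ell\le c,\qquad \mu(x_1\ge c_1\ell)\ge2c_2. \tag{18}
$$

We next attach a threshold to each time scale $\tau\ge2$. Let $\omega=1-e^{-T/\tau}$, which acts like the ghost field of percolation [11]. The quantity $p_\tau=\langle|A|\omega\rangle/\chi$ measures the share of covered sites belonging to avalanches that outlast $\tau$. Equations (6) and (7) give

$$
\partial_u(p_\tau\chi)=\langle V\omega\rangle+\Big\langle\sum_{y\in A}|A\cup(y+A')|(1-\omega)\omega'\Big\rangle\ge\chi^2\big[\tfrac1{10}p_\tau^2+p_\tau(1-p_\tau)\big].
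$$

The complement $(1-p_\tau)\chi=\hat F_u(0,1/\tau)$ obeys $\partial_u\hat F_u\le\hat F_u^2$. Subtracting logarithmic derivatives,

$$
\partial_\zeta\ln\frac{p_\tau}{1-p_\tau}\ge\frac{p_\tau}{10}.
$$

Since $p_\tau<1/2$ at $\zeta=0$, there is a unique $\zeta_\tau$ where $p_\tau=1/2$. It increases to infinity with $\tau$. Integrating in both directions gives

$$
1-p_\tau(\zeta_\tau+Z)\le e^{-Z/20},\qquad p_\tau(\zeta_\tau-Z)\le20/Z. \tag{19}
$$

Put $g(\tau)=\hat G(0,1/\tau)$, so that $\ln g(\tau)=\int_0^\infty(1-p_\tau)\,d\zeta$ by Eq. (9). Because $S$ is nonincreasing,

$$
e^{-1}\sum_{t<\tau}S(t)\le g(\tau)\le2\sum_{t<\tau}S(t), \tag{20}
$$

and the same holds at any threshold. Moreover, $(1-e^{-s})\hat G(0,s)=1-\langle e^{-sT}\rangle$ increases with $s$, so $g(\tau)/g(\tau')\le\tau/\tau'$ for $2\le\tau'\le\tau$. On the other hand, $p_{\tau'}-p_\tau$ is nonnegative, and by Eq. (19) it is at least $0.99$ on $[\zeta_{\tau'}+C,\zeta_\tau-C]$. Thus

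$$
0.99(\zeta_\tau-\zeta_{\tau'})-C\le\ln\frac{g(\tau)}{g(\tau')}\le\ln\frac\tau{\tau'}. \tag{21}
$$

With $\ell_\tau=\ell(\zeta_\tau)$, Eq. (17) then gives

$$
1\le\ell_\tau/\ell_{\tau'}\le C(\tau/\tau')^{0.96}. \tag{22}
$$

The upper bound on the tail follows quickly. Choose $u$ with $\zeta=\zeta_\tau+80$, so that $1-p_\tau\le1/40$. By Eqs. (17) and (18), we can choose $\theta=c/\ell_\tau$ so that $\Delta(\theta)\le1/40$ at $u$ and $\int_0^\zeta\Delta(\theta)\,d\zeta'\le C$. At every subcritical threshold, reflection symmetry gives $\hat F(\theta,s)\le\hat F(0,s)+\chi\Delta(\theta)$. Hence

$$
\hat F_u(\theta,1/\tau)\le\frac\chi{20}\le\frac1{2(u_c-u)}.
$$

By Eq. (10), the thresholds in $[u,u_c]$ add at most one to the exponent in Eq. (9). Those below $u$ add at most $\ln g(\tau)+C$. Therefore $\hat G(\theta,1/\tau)\le Cg(\tau)$. Markov's inequality in each of the $2d$ lattice directions, together with Eq. (20), yields

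$$
\Pi(r,t)\le C\exp\big(t/\tau-c\,r/\ell_\tau\big)\qquad(2\le\tau\le t). \tag{23}
$$

For the lower bound we string together $n$ subcritical avalanches, each advancing a distance of order $\ell_\tau$. Their overlaps and the time spent in side branches must both be controlled. Choose $u<u'$ with $\zeta(u')=\zeta_\tau-80/c_2$ and $\zeta(u)=\zeta(u')-\ln2$. This is possible for $\tau$ above a constant $\tau_0$. Write $\chi_0=\chi(u)$. Since $a\le1$, we have $\chi\le2\chi_0$ on $[u,u']$, and so $u'-u\ge1/(3\chi_0)$.

Let $M(v)=1-\langle e^{-T/\tau}\rangle$ at threshold $v$. Let $h(v)$ solve $-dh/dv=M+\chi h$ with $h(u')=0$. Then $0\le h\le2h_0$, where $h_0=\int_u^{u'}M\,dv$. Define

$$
W=e^{-T/\tau-h|A|},\qquad J_v(x)=\langle W1_{x\in A}\rangle.
$$

A merged avalanche has weight at least $WW'$. Also $1_{x-z\in A,\,x\notin A}\ge1_{x-z\in A}-1_{x\in A}$. Equation (6) therefore gives

$$
\partial_vJ(x)\ge\Big(-\frac{dh}{dv}-1+\langle W\rangle\Big)\langle|A|W1_{x\in A}\rangle+(J*J)(x)-\chi J(x),
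$$

where the convolution is now in space only. The first term is nonnegative, because $1-\langle W\rangle\le M+\chi h$. This use of a moving parameter is adapted from the method of characteristics in Ref. [8]. The function $\tilde J=e^{\zeta(v)-\zeta(u)}J$ then satisfies $\partial_v\tilde J\ge\frac12\tilde J*\tilde J$. Iterating the integrated inequality gives

$$
J_v\ge\frac12\Big(\frac{v-u}2\Big)^{n-1}J_u^{*n}\qquad(n\ge1). \tag{24}
$$

The weight $W$ removes little mass at $v=u$. The avalanches launched from the sites of $A_u$ during $[u,u']$ form a Poisson process. Given $(A_u,T_u)$, the mean of $e^{-T_{u'}/\tau}$ is therefore at most $e^{-T_u/\tau-h_0|A_u|}$. Using $h\le2h_0$ and Eq. (19),

$$
\langle|A_u|(1-W)\rangle\le2\big\langle|A_{u'}|(1-e^{-T_{u'}/\tau})\big\rangle\le4\chi_0\,p_\tau(\zeta(u'))\le c_2\chi_0.
$$

By Eqs. (17) and (18), $J_u$ has mass at least $c_2\chi_0$ on a half-space $x_1\ge c_3\ell_\tau$.

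Let $e^{-C_2}=c_2/12$. For $v$ in the upper half of $[u,u']$, Eq. (24) puts a mass at least $6\chi_0e^{-C_2n}$ on $x_1\ge c_3n\ell_\tau$. Avalanches with $T>t/2$ account for at most $2\chi_0e^{-t/(2\tau)}$ of it. Choose $\tau=t/(2C_2n)$, assumed to be at least $\tau_0$. Integrating over $v$ gives

$$
\int_u^{u'}dv\sum_{t'\le t/2}\ \sum_{x_1\ge c_3n\ell_\tau}F_v(x,t')\ge\tfrac12e^{-C_2n}. \tag{25}
$$

By Eq. (8), $G\ge G_u*\int_u^{u'}F_v\,dv$. At each time, at least half the mass of $G_u$ lies on $x_1\ge0$. By Eqs. (19)-(21),

$$
2\sum_{t'<t/2}S_u(t')\ge\hat G_u(0,1/\tau)\ge c\,g(\tau)\ge c\,\frac\tau t\sum_{t'<t}S(t').
$$

Combining these statements,

$$
\Pi(c_3n\ell_\tau,t)\ge c\,n^{-1}e^{-C_2n},\qquad\tau=t/(2C_2n)\ge\tau_0. \tag{26}
$$

We can now prove Eq. (3). Equation (23) with $\tau=t$, and Eq. (26) with $n=1$ together with Eq. (22), show that $R(t)\asymp\ell_t$. This holds for all $t\ge2$, since both sides are of order one for bounded $t$. In particular $N\le1+Cr$. Taking $c_0$ small and $t_0$ large thus keeps all time scales used below above $\tau_0$.

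By Eq. (22), multiplying $n$ by $k\ge1$ multiplies $nR(t/n)$ by at least $ck^{0.04}$. Fix a large integer $k$. For the upper bound take $n=(N-1)/k$, assuming $n\ge1$ since otherwise the bound is trivial. The minimality of $N$ gives $n\ell_{t/n}\le Ck^{-0.04}r$, and Eq. (23) with $\tau=t/n$ gives $\Pi\le Ce^{-n}$. For the lower bound take $n=kN$. Then $c_3n\ell_\tau\ge ck^{0.04}r\ge r$, and Eq. (26) applies.

At a fixed time we use the memory equation. Restrict the sum in Eq. (1) to $x'_1\ge r$ and $x_1-x_1'\ge0$. Symmetry and $S(t-t')\ge S(t)$ give

$$
\Gamma(r,t)\ge\frac1{2t}\sum_{t'\le t}t'\sum_{x_1\ge r}K(x,t'). \tag{27}
$$

Equation (25) with $n=kN$ now gives the lower bound in Eq. (4).

For the upper bound, $S(t)\Gamma(r,t)\le(t+1)\Pi(r,t+1)$, and Eq. (23) applies with the same $\tau$ as before. It remains to show that $S(t)\ge ct^{-d}$. Choose a threshold with $c_1\ell=t+1$. By Eq. (18), $\mu$ has mass at least $c_2$ on the sites with $x_1>t$ and $|x|\le Ct$. One of these sites is covered with probability at least $ct^{-d}$, and covering it takes more than $t$ updates. This proves Eq. (4).

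Suppose finally that $R(t)\asymp t^{1/D}$, and let constants depend on those in this hypothesis. Equation (22) gives $1/D\le0.96$, and the definition of $N$ gives

$$
N\asymp1+(r^D/t)^{1/(D-1)}.
$$

Equation (17) gives

$$
\zeta_\tau-\zeta_{\tau'}\ge D^{-1}\ln(\tau/\tau')-C\qquad(2\le\tau'\le\tau). \tag{28}
$$

By Eq. (21) there is then a constant $j$ with $g(jt)\ge2e\,g(t)$. Splitting the sum defining $g(jt)$ at time $t$ gives $g(jt)\le e\,g(t)+2jtS(t)$. Hence $tS(t)\ge cg(t)$. The average in Eq. (5) is therefore at most $C\,\Pi(r,2t)$, which proves its upper bound.

For the lower bound in Eq. (5), take $n=kN$ and $\tau$ as in Eq. (25), and put $\tau'=\tau e^{-C_3n}$. If $\tau'\ge2$, Eqs. (19) and (28) show that the terms with $t'\le\tau'$ contribute to Eq. (25) at most

$$
e\int_{\zeta(u)}^{\zeta(u')}(1-p_{\tau'})\,d\zeta\le Ce^{-C_3n/(20D)}\le\tfrac14e^{-C_2n}
$$

when $C_3$ is large. If $\tau'<2$, every $t'$ exceeds $\tau'/2$ anyway. In both cases Eq. (27) gives $\Gamma\ge c(\tau'/t)e^{-C_2n}\ge ce^{-CN}$. This completes the proof.

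The picture of a far excursion as a chain of typical stages is an old one. The same stretching exponent appears in Fisher's relation for the end-to-end distribution of a polymer [12]. It also appears in heat kernel bounds on fractals, including those with a general scale function in place of a power [13]. For diffusions the stages are joined by the Markov property in time. The position of the Bak-Sneppen activity lacks that property, and the Markov property in the threshold takes its place. Decomposing at the largest selected number, as in Eq. (8), is likewise familiar from invasion percolation on trees [14].

Equation (1) differs from the continuum equation of Ref. [4]. Its kernel is nonlocal in space as well as time, and it holds without restriction to the tail. It also turns the correspondence between $G$ and $F$ suggested there into an identity. We have not proved that $D$ exists or that it exceeds two, and the constants in our upper and lower bounds differ. What is established is that the stretching exponent is not an independent critical exponent: in every dimension, the growth of the mean-square displacement determines the tail.

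**References**

[1] P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. **59**, 381 (1987).

[2] P. Bak and K. Sneppen, Phys. Rev. Lett. **71**, 4083 (1993).

[3] M. Paczuski, S. Maslov, and P. Bak, Phys. Rev. E **53**, 414 (1996).

[4] M. Paczuski and S. Boettcher, arXiv:cond-mat/9603085.

[5] S. Boettcher and M. Paczuski, Phys. Rev. Lett. **76**, 348 (1996); Phys. Rev. E **54**, 1082 (1996).

[6] S. Maslov, Phys. Rev. Lett. **77**, 1182 (1996); arXiv:adap-org/9601003.

[7] R. Meester and D. Znamenski, Ann. Probab. **31**, 1986 (2003); Commun. Math. Phys. **246**, 63 (2004).

[8] O. Hénard, *Avalanche Sharpness and the Stationary State of the Bak-Sneppen Model on* $\mathbb Z^d$, arXiv:2611.21862.

[9] O. Hénard, *Critical avalanche tails in the one-dimensional anisotropic Bak-Sneppen model*, arXiv:2608.10992.

[10] M. Aizenman and C. M. Newman, J. Stat. Phys. **36**, 107 (1984).

[11] M. Aizenman and D. J. Barsky, Commun. Math. Phys. **108**, 489 (1987).

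[12] M. E. Fisher, J. Chem. Phys. **44**, 616 (1966).

[13] M. T. Barlow and E. A. Perkins, Probab. Theory Relat. Fields **79**, 543 (1988); M. T. Barlow and B. M. Hambly, Ann. Inst. H. Poincaré Probab. Statist. **33**, 531 (1997).

[14] O. Angel, J. Goodman, F. den Hollander, and G. Slade, Ann. Probab. **36**, 420 (2008).
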